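\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{\textsf{Theorem}}[section]
\newtheorem{lemma}{\textsf{Lemma}}[section]
\newtheorem{cor}{Corollary}[section]
\DeclareMathOperator{\Div}{div}

\title{An elementary proof of the comparison theorem\\ for nonsmooth nonlinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozlov and Nazarov showed that ordered sub- and supersolutions of $\Delta u+f(u)=0$ with
non-vanishing gradients coincide if they touch, provided $f\in L^p_{\rm loc}$, $p>1$. We give a
short self-contained proof, which also covers $p=1$. In suitable variables $f$ cancels from the
inequality for the difference, and one logarithmic test function then completes the argument.
\end{abstract}

\section{Introduction}

Consider, in a domain $\Omega\subset\mathbb R^n$, $n\ge2$, the equation
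\begin{equation}\label{eq}
\Delta u+f(u)=0,\qquad f\in L^1_{\rm loc}(\mathbb R).
\end{equation}
Its sub- and supersolutions will be $C^1$ functions without critical points. Such a function $u$
can be taken locally as one of the coordinates, so $f(u)$ is defined almost everywhere and belongs
to $L^1_{\rm loc}(\Omega)$. Our aim is to prove the following statement.

\begin{theorem}\label{T1}
Let $f\in L^1_{\rm loc}(\mathbb R)$. Suppose that $u_1,u_2\in C^1(\Omega)$ have no critical
points, that $u_1\le u_2$, and that
\begin{equation}\label{ineq}
\Delta u_1+f(u_1)\ge0,\qquad \Delta u_2+f(u_2)\le0
\end{equation}
weakly in $\Omega$. If $u_1$ and $u_2$ agree at one point of $\Omega$, then $u_1\equiv u_2$.
\end{theorem}

Critical points have to be excluded, as the example $u_1=0$, $u_2=x_1^4$, $f(t)=-12|t|^{1/2}$
shows; compare \cite[Remark 1]{KK}.

For $f\in L^p_{\rm loc}(\mathbb R)$ the theorem is due to Kozlov and Kuznetsov \cite{KK} when
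$p>n$, and to Kozlov and Nazarov \cite[Theorem 1.1]{KN} when $p>1$. Both proofs use the partial
hodograph transform, which goes back to Dubreil-Jacotin \cite{DJ}: one takes $y=(x',u(x))$ as the
independent variable and $h=x_n$ as the unknown. In these papers the nonlinearity becomes
$f(y_n)D_nh$, so the difference $w=h_1-h_2$ satisfies a linear inequality with the singular drift
term $f(y_n)D_nw$. In \cite{KK} this term is handled by the weak Harnack inequality. The extension
to $p>1$ in \cite{KN} rests on a strong maximum principle for operators with VMO leading
coefficients and a drift of Kato type. That principle is obtained from $W^{1,q}$ estimates, Green
function bounds and a perturbation series, with a separate treatment of $n=2$.

We keep the change of variables from \cite{KK}, but first multiply the inequalities
(\ref{ineq}) by $D_nu_1$ and $D_nu_2$, respectively. The nonlinearity then becomes the source term
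$f(y_n)$. It is the same for both functions and disappears on subtraction, so no drift arises.
In particular, the linear Theorems 1.2 and 1.3 of \cite{KN} are not needed, and we do not reprove
them. What is left is a small perturbation of the minimum principle for superharmonic functions.

\begin{theorem}\label{T2}
Let $Q\subset\mathbb R^n$ be a domain, let $w\in C^1(Q)$ be non-negative, and let $V$ be a
continuous vector field in $Q$ such that
\begin{equation}\label{V}
\Div V\le0\quad\mbox{weakly},\qquad |V-\nabla w|\le\delta|\nabla w|,
\quad\mbox{where}\quad \delta=\frac1{2\sqrt n}.
\end{equation}
Then $w$ is either positive everywhere or identically zero.
\end{theorem}

This is a special case of the classical strong maximum principle \cite[Theorem 8.19]{GT}. We prove
it directly in Section 2, so that the whole paper relies only on calculus and basic integration
theory. Theorem \ref{T1} is deduced in Section 3.

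The ingredients have earlier sources. For $n=2$, the form of the hodograph equation used here is
the weak height formulation of Constantin and Strauss \cite{CS} in water wave theory. The
multiplier identity and the change of variables in Lemma \ref{L2} appear, for planar equations, in
Varvaruca and Zarnescu \cite{VZ}, who also work with mollification. Akers and Walsh \cite{AW} apply
the strong maximum principle to a difference of height functions when the vorticity is
discontinuous. Our observation is that this formulation remains available for differential
inequalities with merely $C^1$ functions and integrable $f$, and that it removes the difficulty
met in \cite{KK,KN}. The logarithmic test function in Section 2 is Moser's \cite{Mo}; see
\cite[Section 3.1]{AN} for its use in proving the strong maximum principle without the Harnack
inequality. In the plane, Lee \cite{Lee} similarly compares the growth of means of a logarithm with
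the modulus of continuity of the solution.

We write $x=(x',x_n)$, $\nabla=(\nabla',D_n)$ and $e_n=(0,\dots,0,1)$. By $B_r(x)$ we mean the open
ball with center $x$ and radius $r$, and $B_r=B_r(0)$. Weak inequalities are tested with
non-negative compactly supported functions; by mollification, it makes no difference whether these
are taken from $C^\infty_0$ or from $C^1_0$. For instance, $\Div V\le0$ means that
$\int V\cdot\nabla\zeta\,dy\ge0$ for all such $\zeta$.

\section{Strong maximum principle without lower order terms}

\subsection{A density estimate}

Introduce the following probability measure on $B_1$:
$$
d\mu=c_n(1-|z|^2)\,dz,\qquad c_n=\frac{n+2}{2|B_1|}.
$$
Note that $2c_n\int_{B_1}|z|^2\,dz=n$.

\begin{lemma}\label{L1}
Let $w$ and $V$ be as in Theorem \ref{T2}. If $\overline{B_R}\subset Q$ and $w(0)=0$, then
$$
\mu\{z\in B_1:\ w(Rz)>0\}\le\frac14 .
$$
\end{lemma}

{\bf Proof.} For $0<\varepsilon<R$ put
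$$
v=\log\Big(1+\frac w\varepsilon\Big),\qquad W=\frac V{w+\varepsilon},\qquad
m(r)=\int\limits_{B_1}v(rz)\,d\mu(z).
$$
By (\ref{V}) we have $|W-\nabla v|\le\delta|\nabla v|$, and hence
$W\cdot\nabla v\ge\frac12|\nabla v|^2$.

Let $0<r\le R$ and $\eta(y)=(r^2-|y|^2)_+$. Testing $\Div V\le0$ with
$\eta^2/(w+\varepsilon)\in C^1_0(Q)$ gives
$$
\int\limits_{B_r}\big(4\eta\,y\cdot W+\eta^2\,W\cdot\nabla v\big)\,dy\le0 .
$$
Therefore, since $4ab-\frac12b^2\le8a^2$,
$$
4\int\limits_{B_r}\eta\,y\cdot\nabla v\,dy
\le\int\limits_{B_r}\Big(4\delta|y|\,\eta|\nabla v|-\frac12\,\eta^2|\nabla v|^2\Big)dy
\le8\delta^2\int\limits_{B_r}|y|^2\,dy .
$$
The left-hand side is a multiple of $m'(r)$. Indeed, differentiating under the integral sign and
substituting $y=rz$, we find
\begin{equation}\label{m}
m'(r)=\frac{c_n}{r^{n+3}}\int\limits_{B_r}\eta\,y\cdot\nabla v\,dy
\le\frac{n\delta^2}r=\frac1{4r}.
\end{equation}

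Since $w(0)=0$, we have $w(y)\le L|y|$ in $B_R$, where $L=\sup_{B_R}|\nabla w|$. Thus
$m(\varepsilon)\le\log(1+L)$. Integrating (\ref{m}) from $\varepsilon$ to $R$, we obtain
$$
\int\limits_{B_1}\frac{\log(1+w(Rz)/\varepsilon)}{\log(R/\varepsilon)}\,d\mu(z)
\le\frac14+\frac{\log(1+L)}{\log(R/\varepsilon)}.
$$
The integrand is non-negative, and as $\varepsilon\to0$ it tends to $1$ wherever $w(Rz)>0$.
Fatou's lemma finishes the proof. \hfill$\square$

\subsection{Proof of Theorem \protect\ref{T2}}

Suppose that the set $S=\{w=0\}$ is neither empty nor all of $Q$. As $Q$ is connected, $S$ has a
boundary point in $Q$. Take $y^*\in Q\setminus S$ so close to this point that
${\rm dist}(y^*,S)<{\rm dist}(y^*,\partial Q)$, and move the origin to a point of $S$ nearest to
$y^*$. Then $w(0)=0$, while $w>0$ in the ball
$$
B_{|y^*|}(y^*)=\{y:\ |y|^2<2y\cdot y^*\}\subset Q.
$$
By Lemma \ref{L1}, for all small $R$,
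$$
\mu\{z\in B_1:\ R|z|^2<2z\cdot y^*\}\le\frac14 .
$$
As $R\downarrow0$, these sets increase to a half of $B_1$, whose measure is $\frac12$. This is a
contradiction. \hfill$\square$

\section{Comparison theorem for the semilinear equation}

\subsection{The hodograph transform}

Let $X$ be a ball, and let $u\in C^1(X)$ satisfy $D_nu>0$. The map $\Phi(x)=(x',u(x))$ is injective
and has Jacobian $D_nu$, so it is a $C^1$ diffeomorphism of $X$ onto an open set. Write its inverse
as $\Phi^{-1}(y)=(y',h(y))$. Differentiating $h(x',u(x))=x_n$, we get
$\nabla h\circ\Phi=(-\nabla'u,1)/D_nu$. Consequently,
\begin{equation}\label{A}
A(\nabla h)\circ\Phi=-\Big(\nabla'u,\ \frac{|\nabla u|^2}2\Big),
\quad\mbox{where}\quad
A(\xi):=\Big(\frac{\xi'}{\xi_n},\ -\frac{1+|\xi'|^2}{2\xi_n^2}\Big).
\end{equation}

\begin{lemma}\label{L2}
Let $f\in L^1_{\rm loc}(\mathbb R)$. If $\Delta u+f(u)\ge0$ weakly in $X$, then
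$$
\Div A(\nabla h)\le f(y_n)\quad\mbox{weakly in}\quad\Phi(X).
$$
The same is true with both inequalities reversed.
\end{lemma}

{\bf Proof.} Put $T(\xi)=\xi_n\xi-\frac12|\xi|^2e_n$. Every smooth function $v$ satisfies
$$
\Div T(\nabla v)=D_nv\,\Delta v .
$$
Take a non-negative $\zeta\in C^1_0(\Phi(X))$ and set $\varphi=\zeta\circ\Phi\in C^1_0(X)$. Let
$u_\varepsilon$ and $g_\varepsilon$ be the mollifications of $u$ and $g=f(u)$ with the same
non-negative kernel. For small $\varepsilon$ we have $\Delta u_\varepsilon+g_\varepsilon\ge0$ and
$D_nu_\varepsilon>0$ on the support of $\varphi$. Hence
$$
0\le\int\limits_X\varphi\,D_nu_\varepsilon\,(\Delta u_\varepsilon+g_\varepsilon)\,dx
=\int\limits_X\big(-T(\nabla u_\varepsilon)\cdot\nabla\varphi
+g_\varepsilon\,\varphi\,D_nu_\varepsilon\big)\,dx .
$$
On this support, $\nabla u_\varepsilon\to\nabla u$ uniformly and $g_\varepsilon\to f(u)$ in $L^1$.
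In the limit,
\begin{equation}\label{T}
\int\limits_X\big(-T(\nabla u)\cdot\nabla\varphi+f(u)\,\varphi\,D_nu\big)\,dx\ge0 .
\end{equation}
By the chain rule, $\nabla\varphi=(\nabla'\zeta,0)+D_n\zeta\,\nabla u$, where the derivatives of
$\zeta$ are evaluated at $\Phi(x)$. Since $T(\xi)\cdot\xi=\frac12\xi_n|\xi|^2$, formula (\ref{A})
gives
$$
-T(\nabla u)\cdot\nabla\varphi
=-D_nu\,\Big(\nabla'u\cdot\nabla'\zeta+\frac{|\nabla u|^2}2\,D_n\zeta\Big)
=D_nu\,\big(A(\nabla h)\cdot\nabla\zeta\big)\circ\Phi .
$$
The substitution $y=\Phi(x)$, $dy=D_nu\,dx$, now turns (\ref{T}) into
$$
\int\limits_{\Phi(X)}\big(A(\nabla h)\cdot\nabla\zeta+f(y_n)\,\zeta\big)\,dy\ge0,
$$
as required. For a supersolution the argument is identical, with the opposite sign of
$\Delta u_\varepsilon+g_\varepsilon$. \hfill$\square$

\subsection{Proof of Theorem \protect\ref{T1}}

The set $\{u_1=u_2\}$ is non-empty and closed in $\Omega$, so it suffices to show that it is open.
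Let $x^0$ belong to this set. The difference $u_2-u_1$ has a minimum at $x^0$, and thus
$\nabla u_1(x^0)=\nabla u_2(x^0)\ne0$. Translate and rotate the coordinates, and replace $u_k$ by
$(u_k-t_0)/\lambda$ and $f(t)$ by $f(t_0+\lambda t)/\lambda$, where $t_0=u_1(x^0)$ and
$\lambda=|\nabla u_1(x^0)|$. The hypotheses are preserved, and now
$$
x^0=0,\qquad u_k(0)=0,\qquad\nabla u_k(0)=e_n,\qquad k=1,2 .
$$
Choose a ball $X\subset\Omega$ centered at $0$ in which $D_nu_k>0$, and let $\Phi_k$, $h_k$
correspond to $u_k$ as in Section 3.1. Then $\Phi_k(0)=0$, $h_k(0)=0$ and $\nabla h_k(0)=e_n$. In a
small ball $Q\subset\Phi_1(X)\cap\Phi_2(X)$ centered at $0$, put
$$
w=h_1-h_2,\qquad V=A(\nabla h_1)-A(\nabla h_2).
$$
We check the assumptions of Theorem \ref{T2}.

First, for $y\in Q$,
$$
u_2(y',h_2(y))=y_n=u_1(y',h_1(y))\le u_2(y',h_1(y)).
$$
Since $u_2$ is strictly increasing in $x_n$ in the ball $X$, this shows that $w\ge0$.

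Second, Lemma \ref{L2} gives
$$
\Div A(\nabla h_1)\le f(y_n)\le\Div A(\nabla h_2),
$$
and so $\Div V\le0$.

Third, by (\ref{A}) the Jacobian matrix of $A$ at $e_n$ is the identity. Hence the map
$\xi\mapsto A(\xi)-\xi$ has Lipschitz constant at most $\delta$ in some ball centered at $e_n$. If
$Q$ is small enough, then $\nabla h_1$ and $\nabla h_2$ take their values in that ball, and
therefore $|V-\nabla w|\le\delta|\nabla w|$ in $Q$.

As $w(0)=0$, Theorem \ref{T2} yields $h_1=h_2$ in $Q$. Thus $\Phi_1^{-1}=\Phi_2^{-1}$ in $Q$, which
means that $u_1=u_2$ in the neighborhood $\Phi_1^{-1}(Q)$ of the origin. \hfill$\square$

\subsection{Application to water waves}

The bounds for steady waves in \cite[Theorems 2 and 3]{KK} come from comparing the stream function
$\psi$ with a monotone shear flow $U$. This comparison step holds for every locally integrable
vorticity function $\omega$.

\begin{cor}
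Let $\Omega\subset\mathbb R^2$ be a domain and let $\omega\in L^1_{\rm loc}(\mathbb R)$. Assume that
$\psi\in C^1(\Omega)$ is a weak solution of $\Delta\psi+\omega(\psi)=0$ on the set
$\{\nabla\psi\ne0\}$, and that $U=U(x_2)\in C^1(\Omega)$ is a weak solution of $U''+\omega(U)=0$
with $U'>0$. If $\psi\le U$ in $\Omega$, or $\psi\ge U$ in $\Omega$, then either the inequality is
strict everywhere or $\psi\equiv U$.
\end{cor}

{\bf Proof.} At any point of contact, $\nabla\psi=\nabla U\ne0$, so Theorem \ref{T1} applies in a
small disc around it. Hence the set $\{\psi=U\}$ is both open and closed in $\Omega$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AW} A. Akers, S. Walsh, {\it Solitary water waves with discontinuous vorticity},
arXiv:1709.09918.

\bibitem{AN} D. E. Apushkinskaya, A. I. Nazarov, {\it Around the normal derivative lemma},
arXiv:2206.08043.

\bibitem{CS} A. Constantin, W. Strauss, {\it Periodic traveling gravity water waves with
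discontinuous vorticity}, Arch. Ration. Mech. Anal. {\bf 202} (2011), 133--175.

\bibitem{DJ} M.-L. Dubreil-Jacotin, {\it Sur la d\'etermination rigoureuse des ondes permanentes
p\'eriodiques d'ampleur finie}, J. Math. Pures Appl. {\bf 13} (1934), 217--291.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second
Order}, 2nd ed., Springer, 1983.

\bibitem{KK} V. Kozlov, N. Kuznetsov, {\it A comparison theorem for super- and subsolutions of
$\nabla^2u+f(u)=0$ and its application to water waves with vorticity}, arXiv:1710.03225.

\bibitem{KN} V. Kozlov, A. Nazarov, {\it A comparison theorem for nonsmooth nonlinear operators},
arXiv:1901.08631.

\bibitem{Lee} H. Lee, {\it A weak maximum principle and solvability for two-dimensional elliptic
equations with $L^2$-drifts and singular zero-order coefficients}, arXiv:2611.13362.

\bibitem{Mo} J. Moser, {\it A new proof of De Giorgi's theorem concerning the regularity problem
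for elliptic differential equations}, Comm. Pure Appl. Math. {\bf 13} (1960), 457--468.

\bibitem{VZ} E. Varvaruca, A. Zarnescu, {\it Equivalence of weak formulations of the steady water
waves equations}, arXiv:1105.1653.

\end{thebibliography}

\end{document}
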